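\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\f}{\mathfrak{f}}
\DeclareMathOperator{\Lie}{Lie}

\title{The Golubchik--Sokolov Systems:\\ Singularities and Their Removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The possible singularities are determined for the quadratic systems of ODEs integrable by the standard or the generalized factorization method on a finite-dimensional Lie algebra. For every system of the standard class, an explicit elementary transformation of dependent variables is constructed which leads to a system with the Painlev\'e property. In the generalized class such a transformation need not exist, even for four ODEs.
\end{abstract}

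\noindent
The one-parameter system
\begin{equation}\label{gs}
\begin{aligned}
p_t&=p^2-pr-qs, &\qquad q_t&=apq+(a-2)rq,\\
r_t&=r^2-pr-qs, & s_t&=(1-a)ps+(3-a)rs
\end{aligned}
\end{equation}
is one of the examples by which Golubchik and Sokolov \cite{GS} illustrated the class of quadratic systems
\begin{equation}\label{top}
m_t=[m_+,m],\qquad m\in M.
\end{equation}
Here $\g=V_+\oplus V_-$ is a finite-dimensional complex Lie algebra, realized by matrices and split into two subspaces, and the subscripts $\pm$ denote the projections. The splitting and the subspace $M\subset\g$ satisfy
\begin{equation}\label{cond}
[V_+,M]\subset M,\qquad [\kk,V_\pm]\subset V_\pm,\quad\text{where}\quad
\kk=[V_+,V_+]_-+[V_-,V_-]_+ .
\end{equation}
We call (\ref{top}) \emph{standard} if $\kk=0$, that is, if $V_\pm$ are subalgebras. This is the Adler--Kostant--Symes scheme. It covers (\ref{gs}) and the tops of all left-symmetric algebras and all $G$-algebras \cite{GS}. For $\kk\neq0$, the system is integrable by the generalized factorization method \cite{GS97}. The question of which types of singularities the systems (\ref{top}) can have was raised in \cite{GS}.

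Leach, Cotsakis and Flessas \cite{LCF} applied the Painlev\'e test to the examples of \cite{GS} one at a time. Sakovich \cite{S} found that the variables $u=q^{(3-a)/2}s^{(2-a)/2}$, $v=q^{(a-1)/2}s^{a/2}$ turn (\ref{gs}) into a parameter-free system with the Painlev\'e property. Further systems (\ref{top}) with movable branch points appear in \cite{AS}, and the effect of changes of variables on the Painlev\'e test is studied in \cite{Go}. When $V_\pm$ are Lie algebras of algebraic groups, the solution of (\ref{top}) reduces to algebraic equations \cite{GS}, and for Toda lattices the poles are understood in detail \cite{K,FH,X}. We know of no such results for the whole class.

This note treats the whole class and proves three statements. Statement (I) describes the possible singularities, which answers the question of \cite{GS}. Statement (II), the main one, extends Sakovich's result from (\ref{gs}) to every standard system. Statement (III) shows that it does not extend to the systems with $\dim\kk=1$.

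\medskip
We start with the singularity analysis, for which we enclose $V_\pm$ in algebraic groups. By (\ref{cond}), the operators $\operatorname{ad}\kk$ commute with the projections. Hence $\kk$ is a subalgebra, $\g_\pm=V_\pm+\kk$ is the subalgebra generated by $V_\pm$, and $\g_+\cap\g_-=\kk$. Fix connected algebraic matrix groups $H_\pm\subset G$ whose Lie algebras satisfy
\begin{equation}\label{env}
[\h_\pm,\h_\pm]\subset\g_\pm\subset\h_\pm,\qquad [\h_+,M]\subset M,\qquad \h_++\h_-=\Lie G .
\end{equation}
One can always take the algebraic hulls of $\g_\pm$ and $\g$. Indeed, passing to the hull preserves the derived algebra and the invariant subspaces, and a Lie algebra spanned by algebraic subalgebras is algebraic \cite[\S7]{B}. The space $\h_++\h_-$ contains $\g\supset[\Lie G,\Lie G]$. So it is a subalgebra, it is algebraic, and it equals $\Lie G$.

Put $H=H_+\times H_-$, and embed $H_0=H_+\cap H_-$ in $H$ diagonally. Their Lie algebras are $\h$ and $\h_0$. By (\ref{env}), the map $(A,B)\mapsto A^{-1}B$ identifies $H_0\backslash H$ with a Zariski open set $\Omega\subset G$. The group $H/[H,H]$ is a product of copies of $\C^*$ and $\C$, so the image in it of the identity component of $H_0$ has a connected algebraic complement. Let $S\subset H$ be the preimage of this complement, and let $\Gamma=S\cap H_0$. Then $S$ is normal in $H$, and
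\begin{equation}\label{S}
H=H_0S,\qquad \Omega\cong\Gamma\backslash S,\qquad
\s\cap(\h_0+[\h,\h])=[\h,\h],\quad\text{where }\s=\Lie S .
\end{equation}

The group $H/(H_0[H,H])$ is also a product of copies of $\C^*$ and $\C$, and its coordinates are regular functions on $\Omega$. Let $\psi_i$ run over the logarithms of the multiplicative coordinates and over the additive coordinates. Up to the choice of branches,
\begin{equation}\label{psi}
\psi_i(AgB)=\psi_i(A)+\psi_i(g)+\psi_i(B),\qquad A\in H_+,\quad B\in H_- .
\end{equation}
Differentials such as $d\psi_i$ will always be taken at the identity.

Consider the pairs $(\alpha,\beta)\in\s$ for which $x=\alpha-\beta$ lies in $\g$. The element $x_+-\alpha=-x_--\beta$ belongs to $\h_0$ and is linear in the pair. If all $d\psi_i(x)$ vanish, then $(\alpha,\beta)\in[\h,\h]$ by (\ref{S}), and this element lies in $\g_+\cap\g_-=\kk$. Therefore there are constants $\omega_i\in\h_0$ such that, for all these pairs,
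\begin{equation}\label{omega}
x_+-\alpha=-x_--\beta\equiv\sum_i d\psi_i(x)\,\omega_i \pmod{\kk}.
\end{equation}

Now fix $m_0\in M$ and put $g(t)=e^{-tm_0}$. Since $g(0)\in\Omega$, the set $\Sigma=\{t:g(t)\notin\Omega\}$ is closed and discrete. Any holomorphic factorization $g=A^{-1}B$ with $(A,B)\in H$ satisfies
\begin{equation}\label{fact}
A_tA^{-1}-B_tB^{-1}=x,\qquad g(t+\theta)=A^{-1}e^{-\theta x}B,\quad\text{where }x=Am_0A^{-1}\in M .
\end{equation}
By (\ref{psi}), this gives $\frac{d}{dt}\psi_i(g(t))=-d\psi_i(x)$. If, moreover,
\begin{equation}\label{hor}
A_tA^{-1}\in V_+,\qquad B_tB^{-1}\in V_-,
\end{equation}
then $A_t=(Am_0A^{-1})_+A$. In this case $m=Am_0A^{-1}$ solves (\ref{top}), and $(A,B)$ is determined by its value at one point.

Suppose that $g=\hat A^{-1}\hat B$ on a simply connected domain, with a holomorphic lift $(\hat A,\hat B)\in S$. Choose a point $t_0$ of the domain and any $h\in H_0$, and put
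\begin{equation}\label{E}
E(t)=\prod_i\exp\bigl\{[\psi_i(g(t_0))-\psi_i(g(t))]\,\omega_i\bigr\}\cdot h .
\end{equation}
In $H_\pm$, the logarithmic derivative of a product is congruent modulo $[\h_\pm,\h_\pm]$ to the sum of those of the factors. So (\ref{omega}) shows that the right logarithmic derivatives $\tilde\alpha$ of $E\hat A$ and $\tilde\beta$ of $E\hat B$ lie in $\g_+$ and $\g_-$. As in \cite{GS97}, we correct the pair by the solution of
\begin{equation}\label{K}
K_t=KC,\qquad C=-\tilde\alpha_--\tilde\beta_+\in\kk,\qquad K(t_0)=1 .
\end{equation}
The logarithmic derivatives of $A=KE\hat A$ and $B=KE\hat B$ are $K(\tilde\alpha-\tilde\beta)_+K^{-1}$ and $K(\tilde\beta-\tilde\alpha)_-K^{-1}$, so (\ref{hor}) holds. As $h$ is arbitrary, every factorization with the property (\ref{hor}) near $t_0$ is obtained in this way.

The map $S\to\Omega$ is a surjective submersion, so a holomorphic lift exists near each point outside $\Sigma$. Near $t_*\in\Sigma$, a lift exists in convergent Puiseux series in $\phi=t-t_*$, because these series form an algebraically closed field. Each $\psi_i(g(t))$ is there a meromorphic function plus a multiple of $\log\phi$. Hence the entries of $\hat A^{\pm1}$, $\hat B^{\pm1}$, $E^{\pm1}$ and $C$ belong to the differential ring $\mathcal E$ of finite sums of terms
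\begin{equation}\label{term}
e^{Q(1/\phi)}\,\phi^{c}\,(\log\phi)^k f(\phi),
\end{equation}
where $Q$ is a polynomial, $c\in\C$, $k\ge0$ is an integer, and $f$ is holomorphic at $0$.

Let us show that all these ingredients occur. Take a commutative associative algebra $Z$, a vector space $W$, a linear map $\Phi:Z\to\operatorname{End}W$ with commuting values, a form $\ell\in W^*$ and a Lie algebra $\f\subset gl(N)$. On the space $M$ of triples $m=(z,X,Y)$, with $z\in Z$, $X\in W\otimes\f$ and $Y$ an $N\times N$ matrix, consider
\begin{equation}\label{univ}
z_t=z^2,\qquad X_t=\Phi(z)X+[\ell(X),X],\qquad Y_t=\ell(X)Y .
\end{equation}
This system is $m_t=L_mm$, where, for $m'=(z',X',Y')$ and $y\in\f$,
\[
L_mm'=(zz',\Phi(z)X',0)+\delta_{\ell(X)}m',\qquad \delta_ym'=(0,[y,X'],yY').
\]
Following \cite{GS}, we write it in the form (\ref{top}) by taking $\g=gl(M)\ltimes M$, $V_+=gl(M)$ and $V_-=\{(-L_m,m)\}$. Then $\kk$ is spanned by the operators $[L_m,L_{m'}]-L_{m''}$ with $m''=L_mm'-L_{m'}m$. The $z$-component of $m''$ vanishes and $[L_m,L_{m'}]=\delta_{[\ell(X),\ell(X')]}$, so $\kk\subset\delta_\f$. The identity $[\delta_y,L_m]=L_{\delta_ym}$ now gives (\ref{cond}). If $\ell=0$, then $\kk=0$. The general solution of (\ref{univ}) is given by
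\begin{equation}\label{univsol}
X=\tilde Y\tilde X\tilde Y^{-1},\quad Y=\tilde YY_0,\qquad
\tilde X_t=\Phi(z)\tilde X,\quad \tilde Y_t=\tilde Y\ell(\tilde X),\quad \tilde Y(t_0)=1 .
\end{equation}

For $Z=\C[\varepsilon]/(\varepsilon^{d+1})$, the solution $z=(\varepsilon-\phi)^{-1}$ has the components $-\phi^{-1},\dots,-\phi^{-d-1}$. The vector with the components $e^{Q(1/\phi)}\phi^c(\log\phi)^i$, $0\le i\le k$, satisfies a linear system with the matrix $Q(1/\phi)_t+(c+J)/\phi$, where $J$ is constant and nilpotent. For $d\ge\deg Q$, this matrix is of the form $\Phi(z)$. By taking direct sums, we can make $\ell(\tilde X)$ equal to any matrix whose entries are linear combinations of such functions. We have proved the following.

\medskip\noindent
\textbf{(I)} \emph{Every solution of (\ref{top}) continues analytically along all paths avoiding a closed discrete set $\Sigma$. Near a point of $\Sigma$, each branch has the form $m=K\tilde mK^{-1}$ with $K_t=KC$, where $C$ takes values in $\kk$ and the entries of $\tilde m$ and $C$ lie in $\mathcal E$. For a standard system, the entries of $m$ themselves lie in $\mathcal E$.}

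\emph{Conversely, let $\mathcal E_0$ consist of the finite sums of terms (\ref{term}) with polynomial $f$. Every element of $\mathcal E_0$ is a linear function of a solution of a standard system. Every linear system $K_t=KC$ with coefficients in $\mathcal E_0$ has a fundamental matrix made of components of a solution of some system (\ref{top}).}

\medskip
The lift $(\hat A,\hat B)$ may also be chosen algebraic over the field generated by the entries of $g(t)$. Hence the solutions are elementary functions of $t$ if $\kk=0$. If $\kk$ is solvable, they are Liouvillian, by Lie's theorem applied to (\ref{K}).

\medskip
We turn to the transformation, and assume that $\kk=0$. Then $\s\cap\h_0\subset[\h,\h]\cap\h_0=0$ by (\ref{env}) and (\ref{S}). So the group $\Gamma$ is \emph{finite}, and $(\alpha,\beta)\mapsto\alpha-\beta$ is a linear isomorphism of $\s$ onto $\Lie G$. We write its inverse as $x\mapsto(Rx,Rx-x)$. For $h\in H_0$ and $\xi\in\h_0$, the difference $h\xi h^{-1}-\xi$ lies in $[\h_+,\h_+]\cap[\h_-,\h_-]=0$, so $H_0$ commutes with $\h_0$. Conjugation by $H_0$ preserves $\s$, $V_\pm$ and $M$. It therefore commutes with $R$ and is a symmetry of (\ref{top}).

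Since now $K=1$ and $\hat A$ is finitely valued, all infinite branching and all essential singularities come from the factor $E(t)$. This factor depends on $t$ and on the initial data. Our task is to express it, up to an entire factor, through the current value of $m$ alone.

Call a regular function $\tau$ on $G$ a \emph{tau function} if $\tau(1)=1$ and $\tau(AgB)=\tau(A)\tau(g)\tau(B)$ for $(A,B)\in H$. An example is
\[
\sigma(g)=\det\bigl(x\mapsto Rx-g(Rx-x)g^{-1}\bigr),\qquad x\in\Lie G .
\]
Indeed, replacing $g$ by $AgB$ composes the map $(\alpha,\beta)\mapsto\alpha-g\beta g^{-1}$ with $\operatorname{Ad}(A^{-1},B)$ on $\s$ and with $\operatorname{Ad}A$ on $\Lie G$. This map is invertible exactly when the $S$-orbit of $g$ is open, so $\Omega=\{\sigma\neq0\}$. Consequently, each multiplicative coordinate used in (\ref{psi}) becomes a tau function after multiplication by a power of $\sigma$. Let $\tau_j$ run over these tau functions and $\sigma$, and let $\rho_l$ run over the additive coordinates. Then (\ref{omega}) takes the form
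\begin{equation}\label{split}
m_+=Rm+\sum_j\lambda_j(m)\xi_j+\sum_l\nu_l(m)\eta_l,\qquad
\lambda_j=d\tau_j,\quad \nu_l=d\rho_l,
\end{equation}
with constants $\xi_j,\eta_l\in\h_0$.

Let $D$ denote the derivative along (\ref{top}) of functions on $M$. Fix a tau function $\tau$, and put $\lambda=d\tau$ and $T(\theta,m)=\tau(e^{-\theta m})$. This function of $m$ is $H_0$-invariant, and (\ref{fact}) yields
\begin{equation}\label{coc}
T(\theta,m(t))=\frac{T(\theta+t,m_0)}{T(t,m_0)},\qquad\text{whence}\qquad DT=(\partial_\theta+\lambda)T .
\end{equation}
So the polynomials $P_k(m)=\partial_\theta^kT(0,m)$ can be computed from the system and $\lambda$ alone:
\begin{equation}\label{rec}
P_0=1,\qquad P_{k+1}=DP_k-\lambda P_k .
\end{equation}
We claim that there is a largest $n$ for which the Hankel determinant
\begin{equation}\label{hankel}
\Delta=\det(P_{i+k})_{i,k=0}^{n-1}
\end{equation}
is not identically zero on $M$, and that for this $n$
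\begin{equation}\label{darboux}
D\Delta=(n\lambda+\mu)\Delta,
\end{equation}
where $\mu$ is an $H_+$-invariant \emph{linear} form on $M$. In particular, $D\mu=0$.

To prove the claim, note that $\tau$, being regular, is a matrix element of a finite-dimensional representation $\pi$ of $G$. Thus $T(\cdot,m)$ is annihilated by the operator $\det(\partial_\theta+d\pi(m))$. Let $d(m)$ be the order of its minimal annihilator with constant coefficients, and let $\mu(m)$ be the sum of the characteristic roots of that annihilator. The Hankel determinant of size $k$ is the value at $\theta=0$ of the Wronskian of $T,\partial_\theta T,\dots,\partial_\theta^{k-1}T$. This Wronskian vanishes for $k>d(m)$. For $k=d(m)$ the functions form a fundamental system, so the Wronskian is a nonzero multiple of $e^{\mu(m)\theta}$. Hence $n=\max d(m)$, and $\Delta(m)\ne0$ exactly when $d(m)=n$. If $\Delta(m_0)\neq0$, then (\ref{coc}) gives
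\[
\Delta(m(t))=\Delta(m_0)\,e^{\mu(m_0)t}\,T(t,m_0)^{-n},
\]
which is (\ref{darboux}) on the set $\Delta\neq0$.

By (\ref{darboux}), $\mu$ is holomorphic on this set. It is a sum of $n$ eigenvalues of $-d\pi(m)$, so $|\mu(m)|\le\mathrm{const}\cdot\|m\|$. By the theorems of Riemann and Liouville, it extends from this set to a linear form on $M$. Finally, if $\Delta(m)\neq0$ and $A\in H_+$ is close to $1$, then $\mu(AmA^{-1})$ lies in a finite set determined by the spectrum of $d\pi(m)$. It is therefore independent of $A$. Since such $m$ are dense and $H_+$ is connected, the claim is proved.

Next, for an additive coordinate $\rho$ with $\nu=d\rho$, we construct $H_0$-invariant rational functions $F$ and $I$ on $M$ such that
\begin{equation}\label{add}
DF=\nu+I,\qquad DI=0 .
\end{equation}
Let $\tau$ be a power of $\sigma$ for which $\rho\tau$ is regular on $G$, and put $U(\theta,m)=(\rho\tau)(e^{-\theta m})$. From (\ref{psi}), (\ref{fact}) and (\ref{coc}) we get $DU=(\partial_\theta+\lambda)U+\nu T$. Regard $T$ and $U$ as power series in $\theta$ over the field $\mathcal K$ of $H_0$-invariant rational functions on $M$. For a suitable $\pi$, both are annihilated by $\det(\partial_\theta+d\pi(m))$, whose coefficients are constants of motion lying in $\mathcal K$. Over the algebraic closure of $\mathcal K$, there are thus unique expansions
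\[
T=\sum_\kappa T_\kappa(\theta)e^{\kappa\theta},\qquad
U=\sum_\kappa U_\kappa(\theta)e^{\kappa\theta},\qquad D\kappa=0,
\]
with polynomials $T_\kappa$, $U_\kappa$. The equations for $DT$ and $DU$ give $(D-\partial_\theta)(U_\kappa/T_\kappa)=\nu$ whenever $T_\kappa\neq0$.

Let $\Pi(\theta)=\sum b_i\theta^i$ be the mean, over these $\kappa$, of the polynomial parts of $U_\kappa/T_\kappa$. It is Galois invariant, so $b_i\in\mathcal K$. Taking the polynomial part commutes with $D$ and $\partial_\theta$, so $(D-\partial_\theta)\Pi=\nu$. In other words, $Db_0=\nu+b_1$ and $Db_i=(i+1)b_{i+1}$ for $i\ge1$. If $\deg\Pi\le1$, then (\ref{add}) holds with $F=b_0$, $I=b_1$. If $\deg\Pi=d\ge2$, then $\vartheta=b_{d-1}/(d\,b_d)$ satisfies $D\vartheta=1$, and (\ref{add}) holds with $F=\Pi(-\vartheta)$, $I=0$.

Apply these two constructions to all $\tau_j$ and $\rho_l$, and introduce the new variable
\begin{equation}\label{trans}
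w=\Lambda^{-1}m\Lambda,\qquad
\Lambda(m)=\prod_j\Delta_j(m)^{\xi_j/n_j}\prod_l e^{F_l(m)\eta_l}.
\end{equation}
The factors commute and lie in $H_0$. So $w\in M$, $\Delta_j(w)=\Delta_j(m)$ and $F_l(w)=F_l(m)$, and the inverse transformation is simply $m=\Lambda(w)w\Lambda(w)^{-1}$. By (\ref{split}), (\ref{darboux}) and (\ref{add}),
\[
\Lambda_t\Lambda^{-1}=m_+-Rm-\zeta,\qquad
\zeta=-\sum_j\frac{\mu_j}{n_j}\,\xi_j-\sum_lI_l\,\eta_l\in\h_0 ,
\]
and $\zeta(m)=\zeta(w)$ is a constant of motion. Since conjugation by $\Lambda$ commutes with $R$ and fixes $\zeta$, the system (\ref{top}) becomes
\begin{equation}\label{new}
w_t=[Rw+\zeta,w],\qquad \zeta_t=0 .
\end{equation}

Let $(\hat A,\hat B)$ be the lift of $e^{-tw_0}$ to $S$ that starts at the identity. By (\ref{fact}), $\hat A_t\hat A^{-1}=R(\hat Aw_0\hat A^{-1})$. So the solution of (\ref{new}) is
\begin{equation}\label{newsol}
w(t)=e^{t\zeta}\hat Aw_0\hat A^{-1}e^{-t\zeta}.
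\end{equation}
Let $f$ be a $\Gamma$-invariant polynomial on $M$. The function $f(\hat Aw_0\hat A^{-1})$ on $S$ is regular and left $\Gamma$-invariant, so it is a regular function on $\Omega$. Along $e^{-tw_0}$ it is thus an exponential polynomial in $t$ divided by a power of $\sigma(e^{-tw_0})$. The factor $e^{t\zeta}$ commutes with $\Gamma$, so it acts on the invariant polynomials of each degree by a matrix whose entries are exponential polynomials. Finally, (\ref{new}) is $\Gamma$-equivariant, so it induces a system on the quotient $M/\Gamma$. This proves the main result.

\medskip\noindent
\textbf{(II)} \emph{For every standard system (\ref{top}), the time-independent transformation (\ref{trans}) is defined and locally invertible outside an algebraic hypersurface, and it leads to the system (\ref{new}). Along each solution of (\ref{new}), all polynomial invariants of the finite group $\Gamma$ are ratios of exponential polynomials in $t$. Written in these invariants, the transformed system has the Painlev\'e property in its strong form: the general solution is meromorphic in the whole plane.}

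\medskip
Three comments make the form of the new system more precise.

First, the number of variables. If $\Gamma$ is abelian, choose coordinates on $M$ in which it is diagonal. The invariant Laurent monomials form a lattice of rank $\dim M$, and a basis of it gives exactly $\dim M$ new variables, obeying a rational system with the Painlev\'e property. This is so whenever $V_+$ or $V_-$ is solvable, since a finite subgroup of a connected solvable algebraic group is abelian. For nonabelian $\Gamma$, we only claim a system on the variety $M/\Gamma$. For one two-dimensional example, the passage to invariants of a finite group was made in \cite{LCF}.

Second, the parameters. The operator $R$ and the group $\Gamma$ are determined by $H_\pm$ and $S$. Hence all splittings satisfying (\ref{env}) with the same groups lead to the same homogeneous quadratic system (\ref{new}) for the pair $(w,\zeta)$. Their parameters survive only in the value of the constant of motion $\zeta$. If $[\h_+,M]=M$ and there are no additive coordinates, then all $\mu_j$ vanish and $\zeta=0$.

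Third, one may omit the factors $e^{F_l\eta_l}$ from (\ref{trans}) and use powers of polynomials only. Then $\zeta$ in the first equation of (\ref{new}) is replaced by the linear function $\zeta_0+\sum\nu_l\eta_l$ of $w$, where $\zeta_0=-\sum\mu_j\xi_j/n_j$. The result is always a homogeneous quadratic system on $M$ itself. Its solution is (\ref{newsol}) with $t\zeta$ replaced by $t\zeta_0(w_0)-\sum\rho_l(e^{-tw_0})\eta_l$. So the invariants of $\Gamma$ are still single-valued, although essential singularities may remain.

Let us see what (\ref{trans}) means for the system (\ref{gs}). With the constant of motion $c_1=pr+qs$, the recursion (\ref{rec}) for $\lambda=p$ gives $1,-p,c_1,-c_1p,c_1^2,\dots$, and similarly for $\lambda=r$. Hence $n=2$ and
\[
\Delta_1=c_1-p^2,\qquad \Delta_2=c_1-r^2,\qquad D\Delta_1=2p\Delta_1,\qquad D\Delta_2=2r\Delta_2 .
\]
The variables $p$, $q(\Delta_1\Delta_2)^{-a/2}$, $r$, $s(\Delta_1\Delta_2)^{a/2}$ satisfy (\ref{gs}) with $a=0$. Sakovich's variables obey $u_t=pu$ and $v_t=rv$. So they are the square roots of these two Hankel determinants, multiplied by constants of motion.

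For a family with arbitrarily many parameters, take $M=\g=sl(N)$ and any projector $\Theta$ on the space of traceless diagonal matrices. Let $V_+$ be spanned by the strictly upper triangular matrices and $\operatorname{im}\Theta$, and $V_-$ by the strictly lower triangular ones and $\ker\Theta$. With $m_>$ the strictly upper triangular part of $m$, the system is
\begin{equation}\label{toda}
m_t=[m_>+\Theta(\operatorname{diag}m),m].
\end{equation}
Take for $H_\pm$ the triangular subgroups of $SL(N)$, and for $S$ the pairs $(A,B)$ with unipotent $A$. Then $\Gamma=1$, $Rm=m_>$ and $\zeta=0$. The multiplicative coordinates are already tau functions: they are the minors $\tau_j$ formed by the last $j$ rows and columns, $1\le j<N$. In terms of the matrix units, $\xi_j=\Theta(e_{i+1,i+1}-e_{ii})$ with $i=N-j$. Thus (\ref{trans}) takes all the systems (\ref{toda}) into the single system $w_t=[w_>,w]$, whose solutions are meromorphic.

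Before the transformation, (\ref{toda}) has the Painlev\'e property if and only if the diagonal entries of each $\xi_j$ differ by integers. Sufficiency follows from (\ref{E}), since $\hat A$ is meromorphic and $E=\prod\tau_j(e^{-tm_0})^{-\xi_j}$. For necessity, take $m_0=e_{i,i+1}-e_{i+1,i}$, so that $\tau_j(e^{-tm_0})=\cos t$ and the other minors equal $1$. For all nearby initial data, a loop from $t=0$ around $t=\pi/2$ conjugates $m(0)$ by $\exp(-2\pi\sqrt{-1}\,\xi_j)$. This matrix must therefore be scalar.

\medskip
Can the assumption $\kk=0$ in (II) be dropped? Let $\mathcal F$ be the differential field of functions that are single-valued and meromorphic in the plane outside a closed discrete set, which may depend on the function. As usual, a function is \emph{elementary} over $\mathcal F$ if it lies in a finite tower of extensions of $\mathcal F$ by algebraic elements, exponentials and logarithms. It is \emph{Liouvillian} over $\mathcal F$ if arbitrary primitives are also allowed. Suppose that the old variables are elementary functions of $t$, of any number of new variables and of their derivatives, and that the solutions of the new system lie in $\mathcal F$. Then the solutions of the old system are elementary over $\mathcal F$. The transformations of \cite{S} and of (II) are of this kind. Changes of the independent variable are not considered here.

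Take (\ref{univ}) with $Z=\C^2$, $W=\f=\C$ and $N=1$:
\begin{equation}\label{four}
p_t=p^2,\qquad q_t=a(p+r)q,\qquad r_t=r^2,\qquad s_t=qs,\qquad a\notin\mathbb Q .
\end{equation}
Here $\dim\kk=1$. In the general solution, $q=c\,[(t-t_1)(t-t_2)]^{-a}$ with $c\neq0$ and $t_1\neq t_2$, and $\log s$ is a primitive of $q$. The function $q$ has infinitely many branches, so it is transcendental over $\mathcal F$. Assume that $s$ is elementary over $\mathcal F$. Then $q$ has a primitive that is elementary over $\mathcal F(q)$, and Liouville's theorem \cite{R} gives
\[
q=(f_0)_t+\sum_{i\ge1}\gamma_i\,(f_i)_t/f_i,\qquad f_i\in\mathcal F(q),\quad \gamma_i\in\C .
\]
Expand the $f_i$ in formal Laurent series in $q$ over $\mathcal F$. Since $q_t/q\in\mathcal F$, differentiation preserves the degree of each term. For $i\ge1$, write $f_i$ as a monomial times the exponential of a series in positive powers of $q$. Comparing the terms of degree one, we find $q=(fq)_t$ for some $f\in\mathcal F$. Hence the integral of $q$ over a Pochhammer contour around $t_1$ and $t_2$ vanishes. But this integral is a nonzero multiple of $\sin^2(\pi a)\,\mathrm B(1-a,1-a)$, where $\mathrm B$ is the beta function, and this is not zero for $a\notin\mathbb Q$. So $s$ is not elementary over $\mathcal F$.

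When $\kk$ is not solvable, even quadratures may fail. Take (\ref{univ}) with $Z=W=\C^2$ and $\f=sl(2)$:
\begin{equation}\label{hyper}
(z_i)_t=z_i^2,\qquad (X_i)_t=z_iX_i+[X_1+X_2,X_i],\qquad Y_t=(X_1+X_2)Y,\qquad i=1,2 .
\end{equation}
By (\ref{univsol}), its general solution has $Y=\tilde YY_0$ with a constant invertible $Y_0$ and
\[
\tilde Y_t=\tilde Y\Bigl(\frac{C_1}{t_1-t}+\frac{C_2}{t_2-t}\Bigr),\qquad t_1\ne t_2,
\]
where $C_1,C_2\in sl(2)$ are arbitrary constants. We use the classical monodromy obstruction (see \cite{Kh}). Let $\pm\theta_1$, $\pm\theta_2$, $\pm\theta_3$ be the eigenvalues of $C_1$, $C_2$, $C_1+C_2$. For almost all initial data, $1,\theta_1,\theta_2,\theta_3$ are linearly independent over $\mathbb Q$. The monodromy matrices around $t_1$ and $t_2$ and their product have the eigenvalues $\exp(\pm2\pi\sqrt{-1}\,\theta_k)$, $k=1,2,3$. So each of the two matrices generates a Zariski dense subgroup of a maximal torus of $SL(2)$. They have no common eigenvector, since otherwise one of the sums $\pm\theta_1\pm\theta_2\pm\theta_3$ would be an integer.

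Analytic continuation fixes the elements of $\mathcal F$, so the differential Galois group of $\mathcal F(\tilde Y)$ over $\mathcal F$ contains both tori. By the Lie--Kolchin theorem, its identity component is not solvable. A Picard--Vessiot extension lies in a Liouvillian extension only if this component is solvable \cite[Theorem~1.43]{PS}. We arrive at the last result.

\medskip\noindent
\textbf{(III)} \emph{The systems (\ref{four}) and (\ref{hyper}) are integrable by the generalized factorization method. The general solution of (\ref{four}) is not elementary over $\mathcal F$, and almost no solution of (\ref{hyper}) is Liouvillian over $\mathcal F$. So no elementary substitution for the dependent variables reduces (\ref{four}) to a system with solutions in $\mathcal F$, and for (\ref{hyper}) this remains true when quadratures are allowed.}

\medskip
Sakovich regarded the system (\ref{gs}) as consistent with the empirical link between integrability and the Painlev\'e property, once suitable variables are chosen. By (II), this link is a theorem for the standard factorization method on every finite-dimensional Lie algebra. By (III), it can fail for the generalized method, as far as elementary changes of dependent variables are concerned, as soon as $\dim\kk=1$.

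\begin{thebibliography}{99}\small
\bibitem{GS} Golubchik I Z and Sokolov V V, Generalized Operator Yang--Baxter Equations, Integrable ODEs and Nonassociative Algebras, \emph{J. Nonlinear Math. Phys.} \textbf{7} (2000), 184--197; nlin/0003034.
\bibitem{GS97} Golubchik I Z and Sokolov V V, On Some Generalizations of the Factorization Method, \emph{Theor. Math. Phys.} \textbf{110} (1997), 267--276.
\bibitem{LCF} Leach P G L, Cotsakis S and Flessas G P, Symmetry, Singularities and Integrability in Complex Dynamics I: The Reduction Problem, \emph{J. Nonlinear Math. Phys.} \textbf{7} (2000), no.~4; nlin/0011001.
\bibitem{S} Sakovich S Yu, A System of Four ODEs: The Singularity Analysis, \emph{J. Nonlinear Math. Phys.} \textbf{8} (2001), no.~2, 217; nlin/0003039.
\bibitem{AS} Atnagulova R A and Sokolova O V, Factorization Problem with Intersection, arXiv:1212.6424.
\bibitem{Go} Goriely A, Investigation of Painlev\'e Property under Time Singularities Transformations, \emph{J. Math. Phys.} \textbf{33} (1992), 2728--2742.
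\bibitem{K} Kostant B, The Solution to a Generalized Toda Lattice and Representation Theory, \emph{Adv. Math.} \textbf{34} (1979), 195--338.
\bibitem{FH} Flaschka H and Haine L, Vari\'et\'es de drapeaux et r\'eseaux de Toda, \emph{Math. Z.} \textbf{208} (1991), 545--556.
\bibitem{X} Xie Y, On the Full Kostant--Toda Lattice and the Flag Varieties. I. The Singular Solutions, arXiv:2212.03679.
\bibitem{B} Borel A, \emph{Linear Algebraic Groups}, 2nd ed., Springer, New York, 1991.
\bibitem{R} Rosenlicht M, Integration in Finite Terms, \emph{Amer. Math. Monthly} \textbf{79} (1972), 963--972.
\bibitem{Kh} Khovanskii A, \emph{Topological Galois Theory}, Springer, Heidelberg, 2014.
\bibitem{PS} van der Put M and Singer M F, \emph{Galois Theory of Linear Differential Equations}, Springer, Berlin, 2003.
\end{thebibliography}

\end{document}
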